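\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\off}{\mathrm{off}\,}
\newcommand{\sA}{\mathsf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf The phase boundary of the dilute Ising model in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
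\maketitle

\begin{abstract}
We prove that the critical inverse temperature of the bond-diluted Ising model on $\Z^d$, $d\geq 11$, satisfies
\[
p_c-p\tanh\beta_c(p)\asymp (p-p_c)^2
\qquad\text{and hence}\qquad
e^{-2\beta_c(p)}\sim\frac{p-p_c}{2p_c}
\]
as the bond density $p$ decreases to the percolation threshold $p_c$. This determines the slope of the phase boundary at zero temperature, which the bounds of Aizenman, Chayes, Chayes, and Newman (1987) had located up to a factor of two. The same slope is obtained whenever the triangle condition holds. More generally, for arbitrary i.i.d.\ ferromagnetic couplings $J$ in dimension $d\geq 11$, we prove that $T=\tanh(\beta_cJ)$ satisfies $p_c-\E T\asymp(\E[T(1-T)])^2$, with constants that do not depend on the law of $J$. As a consequence of the proof we identify the crossover scaling function of the susceptibility at the percolation point.
\end{abstract}

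\tableofcontents

\section{Introduction}

The \textbf{dilute Ising model} is the simplest model of a ferromagnet with frozen impurities. Each edge of $\Z^d$ is retained independently with probability $p$, and one studies the Ising model at inverse temperature $\beta$ on the graph that remains. Below the percolation threshold $p_c$ this graph falls into finite pieces and cannot order. For $p>p_c$ the model orders once $\beta$ exceeds a finite value $\beta_c(p)$ \cite{Geo81,CCF85}. The thermal and geometric transitions meet at the \textbf{multicritical point} $(p,\beta)=(p_c,\infty)$, which physicists have studied since the 1970s \cite{Lub77,SG77,Dom78,Con81}. They predict that $e^{-2\beta}$ and $p-p_c$ scale in the same way at this point, that the critical line has a finite non-zero slope in these variables, and that the susceptibility is governed by a scaling function of their ratio. See \cite[Section II.B]{HJ06} for a summary.

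\emph{Up to constants}, the shape of the critical line has long been known. Following earlier work of Bergstresser \cite{Ber77}, Aizenman, Chayes, Chayes, and Newman \cite{ACCN87} proved in every dimension that
\begin{equation}\label{eq:ACCNdilute}
\frac{p-p_c}{p+p_c}\leq e^{-2\beta_c(p)}\leq \frac{p-p_c}{p}.
\end{equation}
Chayes and Schonmann \cite{CS00} later obtained bounds of the same order for site dilution, and Pei \cite{Pei26} has recently proved related comparison inequalities for the XY model. The two sides of \eqref{eq:ACCNdilute} differ by a factor of two as $p\downarrow p_c$. This gap reflects a real ambiguity. In the random-cluster representation, a retained edge is closed with probability $e^{-2\beta}$ if its endpoints are joined by another open path, and with about twice this probability if they are not. The slope therefore depends on the large loops of a near-critical cluster. On a regular tree there are no loops and the lower bound in \eqref{eq:ACCNdilute} is an equality \cite{Lyo89}. On the square lattice, a non-rigorous argument of Domany \cite{Dom78} gives the slope $2\log 2$, strictly between the two bounds. (See \cite{BGC26} for recent numerical work on the planar site-diluted model.) To our knowledge, the slope has not been determined rigorously, or even shown to exist, for any $d\geq 2$.

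In this paper we determine the slope in high dimensions and find the exact order of the next correction. The main difficulty is that the retained edges form a \emph{supercritical} graph at all the parameters of interest, so that the triangle condition cannot be applied to this graph. We instead compare the averaged Ising correlations directly with those of an auxiliary \emph{subcritical} percolation model. We state our results for dilution in Section~\ref{sec:line} and for general couplings in Section~\ref{sec:general}. The underlying inequality, which holds in every dimension, is stated in Section~\ref{sec:criterion}.

\subsection{The critical line}\label{sec:line}

By a \textbf{lattice} we mean $\Z^d$, $d\geq 2$, with either its nearest-neighbour edges or the spread-out edges $\{\{x,y\}:0<\|x-y\|_\infty\leq L\}$. We write $D$ for its degree and $p_c$ for its bond percolation threshold. Let $(J_e)$ be i.i.d.\ couplings with values in $[0,\infty)$, and let $\E$ denote the average over them. Spin configurations $\sigma$ have weight $\exp(\beta\sum_{e=\{x,y\}}J_e\sigma_x\sigma_y)$. We define
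\[
M(\beta)=\E\av{\sigma_0}^+_\beta\qquad\text{and}\qquad \beta_c=\sup\{\beta\geq 0:M(\beta)=0\},
\]
where $\av{\cdot}^+_\beta$ is the infinite-volume state with plus boundary conditions. The dilute model is the case $\P(J=1)=p=1-\P(J=0)$.

\begin{theorem}[The critical line of the dilute Ising model]\label{thm:line}
Consider the nearest-neighbour lattice with $d\geq 11$. There exist positive constants $c$ and $C$ such that
\[
c(p-p_c)^2\leq p_c-p\tanh\beta_c(p)\leq C(p-p_c)^2
\]
for every $p_c<p\leq 1$. In particular,
\[
e^{-2\beta_c(p)}=\frac{p-p_c}{2p_c}+O\bigl((p-p_c)^2\bigr)\qquad\text{as $p\downarrow p_c$.}
\]
\end{theorem}

Thus the tree formula $p\tanh\beta_c=p_c$, evaluated with the true percolation threshold of the lattice, is correct to first order and incorrect at second order.

\subsection{Arbitrary disorder and the susceptibility}\label{sec:general}

For general couplings, the law of $T=\tanh(\beta J)$ enters our results through two numbers,
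\[
m=m(\beta)=\E T\qquad\text{and}\qquad \Delta=\Delta(\beta)=\E[T(1-T)].
\]
When $\Delta=0$ every bond is either absent or infinitely strong, and the model is Bernoulli percolation of density $m$. One can therefore think of $\Delta$ as the density of bonds of intermediate strength. The general result of \cite{ACCN87} (see also \cite[Section 9.1]{GHM01}) is that $M>0$ if $\E T>p_c$ and $M=0$ if $\E[2T/(1+T)]<p_c$. It follows that if $\P(J>0)>p_c$ then $0<\beta_c<\infty$ and
\begin{equation}\label{eq:ACCN}
0\leq p_c-m\leq \E\left[\frac{T(1-T)}{1+T}\right]\leq\Delta\qquad\text{at $\beta=\beta_c$.}
\end{equation}
Our main theorem gives the true order of $p_c-m$.

\begin{theorem}[The critical temperature of a random ferromagnet]\label{thm:general}
Consider the nearest-neighbour lattice with $d\geq 11$. There exist positive constants $c$ and $C$, depending only on $d$, such that
\[
c\,\Delta(\beta_c)^2\leq p_c-\E\tanh(\beta_cJ)\leq C\,\Delta(\beta_c)^2
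\]
for every law of $J$ with $\P(J>0)>p_c$.
\end{theorem}

This is also informative for broadly distributed couplings with no dilution at all. In the following standard example, \eqref{eq:ACCN} determines $\beta_c$ only up to a constant factor.

\begin{corollary}[Strong disorder]\label{cor:strong}
Consider the nearest-neighbour lattice with $d\geq 11$, and let $J=e^{-\lambda U}$ with $U$ uniform on $[0,1]$. Writing $\gamma_{\mathrm E}$ for Euler's constant, we have
\[
\beta_c=\frac{\pi}{4e^{\gamma_{\mathrm E}}}\,e^{\lambda p_c}\bigl(1+O(1/\lambda)\bigr)\qquad\text{as $\lambda\to\infty$.}
\]
\end{corollary}

We next compare correlations. Let $G(x)=\E\av{\sigma_0\sigma_x}_\beta$ be the averaged two-point function in the infinite-volume free state, and let $\chi_{\mathrm{Is}}=\sum_xG(x)$. For Bernoulli bond percolation of density $m$, write $\tau_m(x)$ for the probability that $0$ is connected to $x$, and set $\chi(m)=\sum_x\tau_m(x)$.

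\begin{theorem}[The susceptibility]\label{thm:susceptibility}
Consider the nearest-neighbour lattice with $d\geq 11$. There exists $C=C(d)$ such that if $m<p_c$ and $p_c-m\geq C\Delta^2$ then $M=0$ and
\[
\sum_{x\in\Z^d}|G(x)-\tau_m(x)|\leq \frac{C\Delta^2}{p_c-m}\,\chi(m).
\]
\end{theorem}

For sufficiently large $d$, Blanc-Renaudie and Nachmias \cite[Theorem 1.5]{BN25} have proved that $\chi(m)\sim A/(p_c-m)$ as $m\uparrow p_c$, for a positive constant $A$. In these dimensions, Theorem~\ref{thm:susceptibility} shows that the dilute model satisfies
\begin{equation}\label{eq:crossover}
\chi_{\mathrm{Is}}\sim\frac{A}{p_c-p+2p_ce^{-2\beta}}
\end{equation}
as $(p,\beta)\to(p_c,\infty)$, provided that the denominator is positive and much larger than $e^{-4\beta}$. This is the predicted crossover scaling form, with an explicit scaling function.

\subsection{A criterion valid in every dimension}\label{sec:criterion}

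Our upper bounds on $p_c-m$ come from a single inequality involving the \textbf{square diagram}
\[
\Box(m)=\tau_m^{*4}(0)=\|\tau_m*\tau_m\|_2^2.
\]
Both $\chi$ and $\Box$ are finite and continuous on $[0,p_c)$, by sharpness of the percolation transition \cite{AB87}.

\begin{theorem}[Comparison with percolation]\label{thm:comparison}
Consider any lattice, any law of $J$, and any $\beta\geq 0$, and let $\kappa=D^2(D+1)^2$. If $m<p_c$ and
\[
\eps:=\kappa\,\Delta^2\chi(m)\Box(m)\leq\frac1{32},
\]
then $M=0$, $G\geq\tau_m$ pointwise, and $\chi_{\mathrm{Is}}\leq(1+16\eps)\chi(m)$.
\end{theorem}

To see informally why $\Delta^2$ appears, consider a long connection made of infinitely strong bonds together with a few weaker ones. A weaker bond that is pivotal has the same average effect in the two models. A single weaker bond on a cycle has no effect in either. The models first differ when a cycle is cut at \emph{two} weaker bonds, and such cycles are counted by the square diagram.

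Recall that the \textbf{triangle condition} of Aizenman and Newman \cite{AN84} asserts that $\tau_{p_c}^{*3}(0)<\infty$. It was first verified by Hara and Slade \cite{HS90}. For $d>6$ it follows from the bound
\begin{equation}\label{eq:twopoint}
\tau_{p_c}(x)\leq C(1+\|x\|)^{2-d}.
\end{equation}
This bound is known for the nearest-neighbour lattice with $d\geq 11$ \cite{Har08,FH17} and for sufficiently spread-out lattices with $d>6$ \cite{HHS03}.

\begin{theorem}[The triangle condition determines the slope]\label{thm:triangle}
Consider a lattice satisfying the triangle condition. Then $p_c-m(\beta_c)=o(\Delta(\beta_c))$ as $\Delta(\beta_c)\to0$, uniformly over laws of $J$ with $\P(J>0)>p_c$. In particular, the dilute model satisfies
\[
e^{-2\beta_c(p)}\sim\frac{p-p_c}{2p_c}\qquad\text{as $p\downarrow p_c$.}
\]
If $d>6$ and \eqref{eq:twopoint} holds then, at $\beta_c$, the difference $p_c-m$ is $O(\Delta^{4/3})$ for $d=7$, is $O(\Delta^2\log(1/\Delta))$ for $d=8$, and is $O(\Delta^2)$ for $d>8$.
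\end{theorem}

\begin{remark}[Other cluster weights]
For the random-cluster model with cluster weight $q$ and edge parameters $p_e$, set $T_e=p_e/(p_e+q(1-p_e))$. When $1\leq q\leq 2$, the comparison inequalities \cite[Theorem 3.21]{Gri06} place this model between Bernoulli percolation and the $q=2$ model with the same values $T_e$. Our upper bounds on $p_c-m$ therefore hold for all $1\leq q\leq 2$. We do not treat $q>2$, site dilution, or the critical exponents on the critical line itself.
\end{remark}

\subsection{Organization}

\begin{itemize}
\item Section~\ref{sec:currents} recalls the facts about random currents that we use, and proves a tree-graph inequality for disorder averages (Proposition~\ref{prop:tree}). The key observation is that Harris' inequality, applied to the couplings, can play the role that the BK inequality plays in percolation.
\item Section~\ref{sec:comparison} proves Theorem~\ref{thm:comparison} by interpolating between percolation and the Ising model.
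\item Section~\ref{sec:gain} shows that short cycles always make $p_c-m(\beta_c)$ at least of order $\Delta^2$. The finite-energy argument needed for this is given in Appendix~\ref{sec:appendix}.
\item Section~\ref{sec:main} combines these results with the known estimates for high-dimensional percolation.
\end{itemize}

\section{Averaged diagrammatic estimates}\label{sec:currents}

Throughout this section $(V,E)$ is a finite graph, possibly with parallel edges, and each edge carries a weight $T_e\in[0,1]$.

\subsection{Background on random currents}

The material of this subsection is classical \cite{GHS70,Aiz82,AF86,Sim80,Lie80}. We include proofs because we need to know exactly how each quantity depends on the weights.

Write $\sigma_A=\prod_{x\in A}\sigma_x$ for $A\subseteq V$, and $\sigma_e=\sigma_x\sigma_y$ for $e=\{x,y\}$. The Ising measure $\av\cdot$ is proportional to $\prod_e(1+T_e\sigma_e)$, so that $T_e=1$ forces two spins to agree. For $F\subseteq E$, let $\av\cdot_F$ be the measure in which the weights outside $F$ are set to zero. For $S\subseteq V$, the subscript $\off S$ stands for the set of edges with no endpoint in $S$. We write $\partial S$ for the set of edges with exactly one endpoint in $S$, oriented out of $S$. Let $\partial\eta$ be the set of vertices of odd degree in an edge set $\eta$, and let $T^\eta=\prod_{e\in\eta}T_e$. Expanding the product gives
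\[
\av{\sigma_A}_F=\frac{Z_F(A)}{Z_F},\qquad\text{where}\qquad Z_F(A)=\sum_{\eta\subseteq F:\,\partial\eta=A}T^\eta\quad\text{and}\quad Z_F=Z_F(\emptyset)\geq1.
\]
We omit the subscript when $F=E$, and we abbreviate $\{x\}\triangle\{y\}$ to $xy$. By Griffiths' inequalities, $\av{\sigma_A}$ is non-negative and increasing in every weight.

The dependence on a single weight is explicit. The quantities
\[
c_e=\av{\sigma_e}_{E\setminus e}\in[0,1]\qquad\text{and}\qquad I_e(A)=\av{\sigma_A\sigma_e}_{E\setminus e}-c_e\av{\sigma_A}_{E\setminus e}\geq0
\]
do not depend on $T_e$, and
\begin{equation}\label{eq:oneedge}
Z=(1+c_eT_e)Z_{E\setminus e},\qquad \av{\sigma_A}=\av{\sigma_A}_{E\setminus e}+\frac{T_e}{1+c_eT_e}I_e(A).
\end{equation}
If $e\in F$ then $Z_F/Z$, viewed as a function of $T_e$, is a multiple of $(1+c'T_e)/(1+c_eT_e)$, where $c'=\av{\sigma_e}_{F\setminus e}\leq c_e$. Hence
\begin{equation}\label{eq:ratio}
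Z_F/Z\text{ is decreasing in the weights of the edges of }F.
\end{equation}

For $\omega\subseteq E$, let $N(\omega)$ be the number of subsets $\zeta\subseteq\omega$ with $\partial\zeta=\emptyset$. The unnormalized law of the trace of a \textbf{double random current} with sources $A$ is
\[
\mu^A(\omega)=\frac{N(\omega)}{Z^2}\sum_{\eta\subseteq\omega:\,\partial\eta=A}T^\eta\prod_{e\in\omega\setminus\eta}T_e^2\prod_{e\notin\omega}(1-T_e^2).
\]
It is supported on configurations in which every cluster contains an even number of points of $A$. We write $K_x$ for the vertex set of the cluster of $x$ in $\omega$.

\begin{lemma}[Switching]\label{lem:switch}
We have $\mu^A(x\leftrightarrow y)=\av{\sigma_{A\triangle xy}}\av{\sigma_x\sigma_y}$ for all $x,y\in V$. In particular, $\mu^A$ has total mass $\av{\sigma_A}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
The number of sets $\zeta\subseteq\omega$ with $\partial\zeta=xy$ is $N(\omega)\one(x\leftrightarrow y)$. Insert this identity and sum over $\omega\supseteq\eta\cup\zeta$ to obtain
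\[
Z^2\mu^A(x\leftrightarrow y)=\sum_{\partial\eta=A}\;\sum_{\partial\zeta=xy}T^\eta\bigl(T^{\zeta\setminus\eta}\bigr)^2
=\sum_{\partial\eta=A}\;\sum_{\partial\zeta=xy}T^{\eta\triangle\zeta}T^\zeta=Z(A\triangle xy)Z(xy).
\]
The second claim is the case $x=y$.
\end{proof}

\begin{lemma}[Conditioning on a cluster]\label{lem:cluster}
Let $x\in S\subseteq V$, $A\subseteq S$, and $B\subseteq V\setminus S$, and set $\nu=\mu^A(K_x=S)$. Then:
\begin{enumerate}
\item $\mu^{A\cup B}(K_x=S)=\nu\,\av{\sigma_B}_{\off S}$.
\item $\nu$ is decreasing in the weights of the edges off $S$.
\item For each $f\in\partial S$ we have $\nu\leq(1-T_f^2)\,\nu^f$, where $\nu^f$ is the value of $\nu$ at $T_f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
When $K_x=S$, no edge of $\partial S$ belongs to $\omega$. Both $N(\omega)$ and the sum over $\eta$ then factor into a part inside $S$ and a part off $S$. Sum the latter part using Lemma~\ref{lem:switch} on the graph off $S$. This gives
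\[
\mu^{A\cup B}(K_x=S)=w\prod_{f\in\partial S}(1-T_f^2)\left(\frac{Z_{\off S}}{Z}\right)^2\av{\sigma_B}_{\off S},
\]
where $w\geq0$ depends only on $S$, $A$, and the weights of the edges with both endpoints in $S$. The first claim is immediate. The second follows from \eqref{eq:ratio}, and the third holds because $Z$ is increasing in $T_f$.
\end{proof}

\begin{lemma}[Simon--Lieb inequality]\label{lem:simon}
If $x\in S$ and $y\notin S$ then
\[
\av{\sigma_x\sigma_y}\leq\sum_{f=(u,v)\in\partial S}T_f\av{\sigma_v\sigma_y}_{\off S}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:simon}]
By Griffiths' inequalities we may merge $S$ into the single vertex $x$. The left side vanishes when all weights on $\partial S$ are zero. Raise these weights to their true values one at a time. By \eqref{eq:oneedge}, the step at $f=(x,v)$ increases $\av{\sigma_x\sigma_y}$ by at most $T_f$ times
\[
\av{\sigma_v\sigma_y}-\av{\sigma_x\sigma_v}\av{\sigma_x\sigma_y}=\mu^{vy}(x\nleftrightarrow v)
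=\sum_{S'\ni x:\;v,y\notin S'}\mu^\emptyset(K_x=S')\av{\sigma_v\sigma_y}_{\off S'}\leq\av{\sigma_v\sigma_y}_{\off S}.
\]
Here everything is evaluated with the weights present before the step, and we used Lemmas~\ref{lem:switch} and~\ref{lem:cluster}.
\end{proof}

\medskip\noindent\textbf{Backbones.}
Fix a total order on $E$. Let $\gamma$ be a trail (a walk with no repeated edges) with vertices $x_0,\dots,x_k$ and edges $e_1,\dots,e_k$. For $j\leq k$, let $\bar\gamma_j$ be the set of edges $e$ such that, for some $1\leq i\leq j$, the edge $e$ is incident to $x_{i-1}$ and satisfies $e\leq e_i$. Set $\bar\gamma=\bar\gamma_k$, and call $\gamma$ \textbf{admissible} if $e_j\notin\bar\gamma_{j-1}$ for every $j$. Let $\cB(u,v)$ be the set of admissible trails from $u$ to $v$ that visit $v$ only at their last vertex, and define
\[
\rho(\gamma)=T^\gamma Z_{E\setminus\bar\gamma}/Z.
\]
Every edge of $\bar\gamma$ is incident to a vertex of $\gamma$. By \eqref{eq:ratio}, $\rho(\gamma)$ is decreasing in the weights outside $\bar\gamma$.

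\begin{lemma}[Backbone expansion]\label{lem:backbone}
For all $u,v,b\in V$ we have
\[
\av{\sigma_u\sigma_v}=\sum_{\gamma\in\cB(u,v)}\rho(\gamma)\qquad\text{and}\qquad
\sum_{\gamma\in\cB(u,v):\,b\in\gamma}\rho(\gamma)\leq\sum_{\gamma\in\cB(u,b)}\rho(\gamma)\av{\sigma_b\sigma_v}_{E\setminus\bar\gamma}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:backbone}]
Given $\eta$ with $\partial\eta=uv$, start a walk at $u$. At each step, cross the least edge of $\eta$ at the current vertex that has not yet been crossed, and stop on reaching $v$. By parity, the walk cannot get stuck earlier.

Let $\gamma$ be a trail from $u$ to $b$ that does not visit $v$ before its last vertex. The walk begins with $\gamma$ if and only if $\gamma$ is admissible and $\eta\cap\bar\gamma=\gamma$. The sum of $T^\eta/Z$ over these sets $\eta$ is
\[
T^\gamma Z_{E\setminus\bar\gamma}(bv)/Z=\rho(\gamma)\av{\sigma_b\sigma_v}_{E\setminus\bar\gamma}.
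\]
Taking $b=v$ gives the first claim. For the second, decompose the walks that visit $b$ according to their initial segment up to the first such visit.
\end{proof}

\subsection{A tree-graph inequality for the disorder average}

From now on the weights $T_e$ are independent random variables. Each expansion above writes a correlation as a sum of terms in which the part already explored is \emph{decreasing} in the unexplored weights. The remaining correlations are \emph{increasing} in these weights. We can therefore decouple the two parts as follows.

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $F\subseteq E$, and let $X$ and $Y$ be bounded non-negative functions of the weights. Suppose that $X$ is decreasing in the weights on $F$, and that $Y$ is an increasing function of the weights on $F$ alone. Then $\E[XY]\leq\E X\,\E Y$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
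Condition on the weights outside $F$ and apply Harris' inequality \cite{Har60}. The conditional mean of $Y$ is $\E Y$.
\end{proof}

Define
\begin{gather*}
G(x,y)=\E\av{\sigma_x\sigma_y},\qquad \tilde G(x,y)=G(x,y)+\sum_{x'\sim x}G(x',y),\\
H(u;v,w)=\E\bigl[\av{\sigma_u\sigma_v}\av{\sigma_u\sigma_w}\bigr],
\end{gather*}
where the sum is over the edges incident to $x$. If all weights lie in $\{0,1\}$ then $H$ is the three-point function of percolation. The next proposition is an analogue, for general weights, of the tree-graph inequality of \cite{AN84}. (For an earlier use of Simon-type inequalities to study averaged correlations, see \cite{CCFS89}.)

\begin{prop}[Averaged tree-graph inequality]\label{prop:tree}
For all $u,v,w\in V$,
\[
H(u;v,w)\leq\sum_{b\in V}G(u,b)\,G(b,v)\,\tilde G(b,w).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Let $\gamma\in\cB(u,v)$ have vertex set $S$. We have
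\[
\av{\sigma_u\sigma_w}\leq Y_\gamma:=\sum_{b\in S}\Bigl(\one(b=w)+\sum_{b'\sim b,\;b'\notin S}\av{\sigma_{b'}\sigma_w}_{\off S}\Bigr).
\]
This is trivial if $w\in S$, and follows from Lemma~\ref{lem:simon} otherwise. The variable $Y_\gamma$ is an increasing function of the weights off $S$. These edges lie outside $\bar\gamma$, so $\rho(\gamma)$ is decreasing in their weights. By Griffiths' inequalities, $\E Y_\gamma\leq\sum_{b\in S}\tilde G(b,w)$. Lemmas~\ref{lem:backbone} and~\ref{lem:decouple} now give
\[
H(u;v,w)\leq\sum_{\gamma\in\cB(u,v)}\E[\rho(\gamma)]\,\E Y_\gamma
\leq\sum_{b\in V}\tilde G(b,w)\sum_{\gamma\in\cB(u,v):\,b\in\gamma}\E\rho(\gamma).
\]
To bound the inner sum, apply the second part of Lemma~\ref{lem:backbone} and then Lemma~\ref{lem:decouple} with $F=E\setminus\bar\gamma$. The inner sum is at most
\[
\sum_{\gamma\in\cB(u,b)}\E[\rho(\gamma)]\;\E\av{\sigma_b\sigma_v}_{E\setminus\bar\gamma}\leq G(u,b)\,G(b,v).\qedhere
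\]
\end{proof}

\section{Comparison with percolation}\label{sec:comparison}

The proof of Theorem~\ref{thm:comparison} has three steps.

\begin{itemize}
\item \textbf{Interpolation.} We gradually replace Bernoulli weights by Ising weights of the same mean. A replacement at an edge $e$ matters only to the extent that the endpoints of $e$ are correlated through the rest of the graph. This produces a first factor of $\Delta$.
\item \textbf{The loop estimate (Proposition~\ref{prop:loop}).} If $e$ influences a correlation and its endpoints are also correlated around a loop, then the loop must cross the boundary of a current cluster at a second edge. This produces a second factor of $\Delta$, together with two three-point functions that are bounded by Proposition~\ref{prop:tree}.
\item \textbf{Closing the estimate.} A continuity argument shows that the susceptibility and the square diagram remain within a constant factor of their percolation values throughout the interpolation.
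\end{itemize}

\subsection{The loop estimate}

The next proof conditions on a current cluster to gain a small factor, in the spirit of \cite{Aiz82,AG83}.

\begin{prop}\label{prop:loop}
Suppose that the weights on a finite graph are i.i.d.\ copies of a random variable $W\in[0,1]$. For all $o,z\in V$,
\[
\sum_{e\in E}\E\bigl[c_eI_e(oz)\bigr]\leq\E\bigl[W(1-W^2)\bigr]\sum_{(x,y)}\sum_{(u,v)}H(u;o,x)\,H(y;z,v),
\]
where $(x,y)$ and $(u,v)$ range over the oriented edges.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
Fix $e=\{x,y\}$. Until the last paragraph we set $T_e=0$, while $H$ keeps its meaning for the original weights. By Lemma~\ref{lem:switch},
\[
I_e(oz)=\mu^{oz\triangle xy}(x\nleftrightarrow y).
\]
When $x\nleftrightarrow y$, parity forces one of $o,z$ to lie in $K_x$ and the other to lie in $K_y$. By the first part of Lemma~\ref{lem:cluster}, $I_e(oz)$ is therefore the sum over the two orientations $(x,y)$ of $e$ of
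\[
I_{x,y}:=\sum_S\nu_S\av{\sigma_y\sigma_z}_{\off S},\qquad\text{where}\qquad \nu_S=\mu^{ox}(K_x=S).
\]
Here $S$ ranges over the sets that contain $o$ and $x$ but contain neither $y$ nor $z$.

In the term indexed by $S$, bound $c_e=\av{\sigma_x\sigma_y}$ using Lemma~\ref{lem:simon} with this same set $S$. We obtain
\[
c_eI_{x,y}\leq\sum_S\;\sum_{f=(u,v)\in\partial S\setminus\{e\}}T_f\,\nu_S\cdot\av{\sigma_y\sigma_z}_{\off S}\av{\sigma_y\sigma_v}_{\off S}.
\]
By the second part of Lemma~\ref{lem:cluster}, $T_f\nu_S$ is decreasing in the weights off $S$. The product of the last two factors is an increasing function of these weights alone, and has mean at most $H(y;z,v)$. Lemma~\ref{lem:decouple} thus bounds the mean of each summand by $\E[T_f\nu_S]\,H(y;z,v)$. Since $\nu_S^f$ is independent of $T_f$, the third part of Lemma~\ref{lem:cluster} gives
\[
\E[T_f\nu_S]\leq\E\bigl[W(1-W^2)\bigr]\,\E\nu_S^f.
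\]

Now fix $f=(u,v)$ and sum over $S$, keeping only the constraint that $u\in S$. By Lemma~\ref{lem:switch},
\[
\sum_{S\ni u}\nu_S^f=\mu^{ox}(x\leftrightarrow u)\Big|_{T_e=T_f=0}=\av{\sigma_u\sigma_o}\av{\sigma_u\sigma_x}\Big|_{T_e=T_f=0}.
\]
Restoring the weights $T_e$ and $T_f$ can only increase the right side, so its mean is at most $H(u;o,x)$. Summing over $(u,v)$ and $(x,y)$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}}

Fix a finite set $\Lambda\subseteq\Z^d$ containing the origin, and consider the subgraph that it induces. For $s\in[0,1]$, let the weights be i.i.d.\ with the following law: with probability $s$ use a copy of $T=\tanh(\beta J)$, and otherwise use a Bernoulli variable of mean $m$. Write $\E_s$ and $G_s(o,z)$ for the corresponding average and averaged two-point function. Then $G_0$ is the two-point function of percolation in $\Lambda$, and $G_1$ is the averaged Ising two-point function in $\Lambda$ with free boundary conditions.

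To restore translation invariance, define
\[
\Gamma_s(x)=\max\{G_s(o,z):o,z\in\Lambda,\ z-o=x\},
\]
with $\max\emptyset=0$. This function is even, is continuous in $s$, and is supported on the finite set $\Lambda-\Lambda$. Let $\sA(x)=\one(x\sim0)$, and set
\[
\tilde\Gamma_s=\Gamma_s+\sA*\Gamma_s\qquad\text{and}\qquad\Pi_s(x)=\bigl(\Gamma_s*\sA*\tilde\Gamma_s\bigr)(x)^2.
\]
Since $\|\sA+\sA*\sA\|_1=D+D^2$, Young's inequality gives
\begin{equation}\label{eq:Pi}
\|\Pi_s\|_1\leq\kappa\|\Gamma_s*\Gamma_s\|_2^2.
\end{equation}

\begin{lemma}\label{lem:interpolation}
The function $G_s(o,z)$ is increasing in $s$. Moreover, for every $s\in[0,1]$,
\[
\Gamma_s\leq\tau_m+R_s,\qquad\text{where}\qquad R_s:=2\Delta^2\int_0^s r\,\Gamma_r*\Pi_r*\Gamma_r\,\mathrm dr.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:interpolation}]
The function $G_s(o,z)$ is a polynomial in $s$. Differentiating the product measure one edge at a time and using \eqref{eq:oneedge}, we find that
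\[
\frac{\mathrm d}{\mathrm ds}G_s(o,z)=\sum_e\E_s\bigl[h(c_e)I_e(oz)\bigr],
\]
where for $c\in[0,1]$ we write
\[
h(c)=\E\left[\frac{T}{1+cT}\right]-\frac{m}{1+c}=\E\left[\frac{cT(1-T)}{(1+c)(1+cT)}\right]\in[0,c\Delta].
\]
In particular, the derivative is non-negative. A weight $W$ at time $s$ satisfies
\[
\E_s[W(1-W^2)]=s\,\E[T(1-T^2)]\leq2s\Delta.
\]
Propositions~\ref{prop:loop} and~\ref{prop:tree} therefore bound the derivative by $2s\Delta^2$ times
\begin{multline*}
\sum_{b,b'}\Gamma_s(b-o)\Bigl[\sum_{(u,v)}\Gamma_s(u-b)\tilde\Gamma_s(b'-v)\Bigr]\Bigl[\sum_{(x,y)}\tilde\Gamma_s(x-b)\Gamma_s(b'-y)\Bigr]\Gamma_s(z-b')\\
=(\Gamma_s*\Pi_s*\Gamma_s)(z-o),
\end{multline*}
where all sums have been extended to the whole lattice. Now integrate in $s$, use $G_0(o,z)\leq\tau_m(z-o)$, and maximize over pairs with $z-o=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Write $X=\|\tau_m\|_1=\chi(m)$ and $Y=\|\tau_m*\tau_m\|_2$, so that $\eps=\kappa\Delta^2XY^2$. Suppose that $s\in[0,1]$ is such that
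\begin{equation}\label{eq:bootstrap}
\|\Gamma_r\|_1\leq2X\qquad\text{and}\qquad\|\Gamma_r*\Gamma_r\|_2\leq2Y\qquad\text{for all $r\leq s$.}
\end{equation}
This holds for $s=0$. By \eqref{eq:Pi} we have $\|\Pi_r\|_1\leq4\kappa Y^2$ for $r\leq s$. Since $2\int_0^sr\,\mathrm dr\leq1$, Young's inequality yields
\[
\|R_s\|_1\leq\Delta^2(2X)^2\cdot4\kappa Y^2=16\eps X\qquad\text{and}\qquad\|R_s\|_2\leq\Delta^2(2Y)\cdot4\kappa Y^2=\frac{8\eps Y}{X}.
\]
Lemma~\ref{lem:interpolation} gives $\Gamma_s\leq\tau_m+R_s$, and hence also $\Gamma_s*\Gamma_s\leq\tau_m*\tau_m+(\tau_m+\Gamma_s)*R_s$. It follows that
\[
\|\Gamma_s\|_1\leq(1+16\eps)X\leq\tfrac32X\qquad\text{and}\qquad\|\Gamma_s*\Gamma_s\|_2\leq(1+24\eps)Y\leq\tfrac74Y.
\]
These bounds strictly improve \eqref{eq:bootstrap}, and both norms are continuous in $s$. We conclude that \eqref{eq:bootstrap} holds up to $s=1$, and hence that
\[
\sum_{z\in\Lambda}G_1(0,z)\leq(1+16\eps)\chi(m).
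\]
We also have $G_1\geq G_0$. Letting $\Lambda\uparrow\Z^d$ and using monotone convergence, we obtain $\chi_{\mathrm{Is}}\leq(1+16\eps)\chi(m)$ and $G\geq\tau_m$.

It remains to show that $M=0$. Let $\Lambda_n=[-n,n]^d\cap\Z^d$, and merge its complement into a single vertex $g$. The magnetization at $0$ in $\Lambda_n$ with plus boundary conditions equals $\av{\sigma_g\sigma_0}$. Applying Lemma~\ref{lem:simon} with $S=\{g\}$ and averaging, we get
\[
M\leq D\sum_{v\in\Lambda_n\text{ adjacent to }\Z^d\setminus\Lambda_n}G(v).
\]
The right side tends to zero as $n\to\infty$ because $G$ is summable.
\end{proof}

\section{The gain from short cycles}\label{sec:gain}

Our goal in this section is the following converse to Theorem~\ref{thm:comparison}, which does not require the dimension to be high.

\begin{prop}\label{prop:gain}
Consider the nearest-neighbour lattice with $d\geq2$. There exists $c=c(d)>0$ such that, for every law of $J$ and every $\beta$, we have $M>0$ whenever $m>p_c-c\Delta^2$.
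\end{prop}

We use the enhancement method of Aizenman and Grimmett \cite{AG91}; see \cite{BGK93} for related strict inequalities for random-cluster models. General enhancements require delicate local modifications \cite{BBR14}. We avoid this difficulty by placing every edge in exactly one square.

Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis, with indices taken modulo $d$. A \textbf{square of type $i$} is the four-cycle with corners $x$, $x+\mathbf e_i$, $x+\mathbf e_i+\mathbf e_{i+1}$, and $x+\mathbf e_{i+1}$, where $x_i$ is even and $x_{i+1}$ is odd. If $y_i$ is even then the edge $\{y,y+\mathbf e_i\}$ lies in exactly one square of type $i$ and in none of type $i-1$. If $y_i$ is odd then the reverse is true. The family $\cQ$ of all these squares therefore partitions the edges of $\Z^d$.

For $r,s\in[0,1]$, let $\omega$ be bond percolation of density $r$, and let $(\xi_Q)_{Q\in\cQ}$ be independent Bernoulli variables of mean $s$, independent of $\omega$. Form $\hat\omega$ from $\omega$ by opening all four sides of each square $Q$ that has $\xi_Q=1$ and has at least two open sides. Let $\theta_n(r,s)$ be the probability that $0$ is connected to $\Z^d\setminus\Lambda_n$ in $\hat\omega$. This event is increasing in $(\omega,\xi)$ and depends on finitely many variables.

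\begin{lemma}\label{lem:domination}
We have $M\geq\lim_{n\to\infty}\theta_n(m,m^2\Delta^2/2)$.
\end{lemma}

\begin{lemma}\label{lem:AG}
There exists $C=C(d)$ such that $\partial_r\theta_n\leq C\partial_s\theta_n$ for all $n\geq1$, $r\in[p_c/2,(1+p_c)/2]$, and $s\in[0,1/2]$.
\end{lemma}

We first explain how the proposition follows from these lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
If $m>p_c$ then Lemma~\ref{lem:domination} gives $M\geq\lim_n\theta_n(m,0)>0$. Otherwise, take $C\geq1/(1-p_c)$ in Lemma~\ref{lem:AG}, set $c=p_c^2/(8C)$, and suppose that $p_c-c\Delta^2<m\leq p_c$. Then $m\geq p_c/2$, and $s=m^2\Delta^2/2$ satisfies $Cc\Delta^2\leq s\leq1/2$. Hence
\[
p_c<m+s/C\leq(1+p_c)/2.
\]
By Lemma~\ref{lem:AG}, $\theta_n$ increases along the segment from $(m+s/C,0)$ to $(m,s)$. Lemma~\ref{lem:domination} now yields $M\geq\lim_n\theta_n(m+s/C,0)>0$.
\end{proof}

Lemma~\ref{lem:AG} is proved in Appendix~\ref{sec:appendix}. We prove Lemma~\ref{lem:domination} here.

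\begin{proof}[Proof of Lemma~\ref{lem:domination}]
On a finite graph with weights $T_e$, the FK-Ising measure $\phi$ is Bernoulli percolation with edge probabilities $T_e$, biased by $N(\omega)$. It satisfies $\av{\sigma_x\sigma_y}=\phi(x\leftrightarrow y)$. Take the graph formed by the squares that meet $\Lambda_n$, with the vertices outside $\Lambda_n$ merged into a single vertex $g$. The magnetization at $0$ in $\Lambda_n$ with plus boundary conditions is then $\phi(0\leftrightarrow g)$.

Given the edges outside a square $Q$, the conditional law on $Q$ is the FK-Ising measure on a four-cycle with some corners identified. This dominates the measure $\phi_Q$ with no identifications \cite[Lemmas 4.13 and 4.14]{Gri06}. Revealing the squares one at a time shows that $\phi$ dominates the product of the measures $\phi_Q$.

On a four-cycle, $N(\omega)=2$ if all sides are open and $N(\omega)=1$ otherwise. Writing $P_Q=\prod_{e\in Q}T_e$, we can therefore sample $\phi_Q$ as follows. Sample $\omega_Q$ with independent edges of probabilities $T_e$. Toss an independent coin $\zeta_Q$ with success probability $P_Q/(1+P_Q)\geq P_Q/2$, and open all four sides if it succeeds.

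Now average over the couplings. The pairs $(\omega_Q,\zeta_Q)$ are independent for different squares, and $\omega_Q$ is Bernoulli percolation of density $m$. Let $s=m^2\Delta^2/2$. For each configuration $\alpha$ on $Q$ with exactly two open sides,
\[
\P(\omega_Q=\alpha,\,\zeta_Q=1)\geq\tfrac12\bigl(\E T^2\bigr)^2\bigl(\E[T(1-T)]\bigr)^2\geq\tfrac12m^4\Delta^2\geq s\,\P(\omega_Q=\alpha).
\]
We can thus construct a Bernoulli variable $\xi_Q$ of mean $s$, independent of $\omega_Q$, such that $\xi_Q\leq\zeta_Q$ whenever exactly two sides are open. If three or more sides are open then the corners of $Q$ are already connected. It follows that $\E\phi(0\leftrightarrow g)\geq\theta_n(m,s)$, and we conclude by letting $n\to\infty$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

Besides \eqref{eq:twopoint}, we use two known consequences of the triangle condition. The first \cite{AN84} is that
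\begin{equation}\label{eq:gamma}
\chi(m)\leq\frac{C}{p_c-m}\qquad\text{for all $m<p_c$.}
\end{equation}
The second \cite{BA91} is that $\tau_{p_c}^{*3}$ is bounded and tends to zero at infinity. We also note that \eqref{eq:twopoint} implies $\Box(p_c)<\infty$ when $d>8$, by the standard convolution estimates.

Both $m$ and $\Delta$ are continuous in $\beta$. If $m(\beta_c)<p_c$ and $\eps<1/32$ at $\beta_c$, then Theorem~\ref{thm:comparison} would give $M(\beta)=0$ for some $\beta>\beta_c$, which is impossible. Together with \eqref{eq:ACCN}, this shows that
\begin{equation}\label{eq:dichotomy}
\text{at $\beta_c$, either}\quad m=p_c,\quad\text{or}\quad m<p_c\ \text{ and }\ 32\kappa\,\Delta^2\chi(m)\Box(m)\geq1.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:susceptibility}]
For $d\geq11$ we have $\chi(m)\Box(m)\leq C/(p_c-m)$ for all $m<p_c$. Theorem~\ref{thm:susceptibility} is then immediate from Theorem~\ref{thm:comparison}, and the upper bound of Theorem~\ref{thm:general} is immediate from \eqref{eq:dichotomy}. For $\beta<\beta_c$ we have $M=0$, so Proposition~\ref{prop:gain} gives $m\leq p_c-c\Delta^2$. The lower bound follows by letting $\beta\uparrow\beta_c$.
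\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $t=\tanh\beta_c(p)$, so that $m=pt$ and $\Delta=pt(1-t)$. By \eqref{eq:ACCN},
\[
0\leq p_c-m\leq\frac{pt(1-t)}{1+t}\leq\frac{p(1-t)}2.
\]
Since $p(1-t)=(p-p_c)+(p_c-m)$, it follows that $p-p_c\leq p(1-t)\leq2(p-p_c)$. The same inequality gives $p_c-m\leq m$, so that $t\geq m\geq p_c/2$. Hence, on every lattice,
\begin{equation}\label{eq:Delta}
\frac{p_c}2(p-p_c)\leq\Delta\leq2(p-p_c).
\end{equation}
The first claim now follows from Theorem~\ref{thm:general}. The second follows from the identity
\begin{equation}\label{eq:slope}
e^{-2\beta_c}=\frac{p-m}{p+m}=\frac{(p-p_c)+(p_c-m)}{2p_c+(p-p_c)-(p_c-m)}.\qedhere
\end{equation}
\end{proof}

To obtain \eqref{eq:crossover}, let $w$ denote its denominator. We have $p_c-p\tanh\beta=w+O(we^{-2\beta}+e^{-4\beta})$ and $\Delta\leq2e^{-2\beta}$. If $w\gg e^{-4\beta}$, it follows that $p_c-m\sim w$ and $\Delta^2=o(p_c-m)$, so that Theorem~\ref{thm:susceptibility} applies.

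\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Write $u=p_c-m$. We start from the bound
\begin{equation}\label{eq:square}
\Box(m)\leq\sum_x\tau_m(x)\,\tau_{p_c}^{*3}(x).
\end{equation}
Fix $a>0$. The terms with $\tau_{p_c}^{*3}(x)\leq a$ contribute at most $a\chi(m)$. The remaining terms are finite in number and contribute an amount that is bounded in $m$. By \eqref{eq:gamma}, it follows that $\chi(m)\Box(m)=o(u^{-2})$ as $u\downarrow0$.

At $\beta_c$ we have $u\leq\Delta$ by \eqref{eq:ACCN}, so \eqref{eq:dichotomy} gives $u=o(\Delta)$ as $\Delta\to0$. This estimate involves the law of $J$ only through $\Delta$. The slope of the critical line follows from \eqref{eq:Delta} and \eqref{eq:slope}.

Now suppose that $d>6$ and \eqref{eq:twopoint} holds, so that $\tau_{p_c}^{*3}(x)\leq C(1+\|x\|)^{6-d}$. Splitting \eqref{eq:square} at radius $\ell=u^{-1/2}$ gives
\[
\Box(m)\leq C\sum_{\|x\|\leq\ell}(1+\|x\|)^{8-2d}+Cu^{-1}\ell^{6-d}.
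\]
The right side is $O(u^{-1/2})$ for $d=7$, is $O(\log(2/u))$ for $d=8$, and is $O(1)$ for $d>8$. The three stated bounds follow from \eqref{eq:gamma} and \eqref{eq:dichotomy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
Let $F(y)=\int_0^yx^{-1}\tanh x\,\mathrm dx$. A change of variables gives
\[
\lambda m=F(\beta)-F(\beta e^{-\lambda})\qquad\text{and}\qquad\lambda\Delta\leq\int_0^\infty x^{-1}\tanh x\,(1-\tanh x)\,\mathrm dx<\infty.
\]
By Theorem~\ref{thm:general}, we have $\lambda m(\beta_c)=\lambda p_c+O(1/\lambda)$.

Note that $F(y)\leq y$. Integrating by parts and using the classical integral $\int_0^\infty\log x\,(\cosh x)^{-2}\,\mathrm dx=\log(\pi/4)-\gamma_{\mathrm E}$, we also have $F(y)=\log(4e^{\gamma_{\mathrm E}}y/\pi)+O(e^{-y})$ as $y\to\infty$. Therefore
\[
\lambda m(Ke^{\lambda p_c})=\lambda p_c+\log(4e^{\gamma_{\mathrm E}}K/\pi)+O(e^{-c\lambda})
\]
uniformly over $K\in[1/10,10]$. The logarithm changes sign on this interval, and $m$ is increasing in $\beta$. For large $\lambda$, it follows that $K=\beta_ce^{-\lambda p_c}$ lies in this interval and satisfies $\log(4e^{\gamma_{\mathrm E}}K/\pi)=O(1/\lambda)$.
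\end{proof}

\appendix

\section{A local modification}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:AG}]
Let $\mathcal E$ be the event that $0$ is connected to $\Z^d\setminus\Lambda_n$ in $\hat\omega$. By Russo's formula, it suffices to prove that
\begin{equation}\label{eq:piv}
\P(\omega_e\text{ is pivotal for }\mathcal E)\leq C'\,\P(\xi_Q\text{ is pivotal for }\mathcal E)
\end{equation}
for every square $Q$ and every side $e$ of $Q$, with $C'$ depending only on $d$.

Suppose that $\omega_e$ is pivotal. Changing $\omega_e$ affects $\hat\omega$ only on $Q$, so $\hat\omega$ contains no path from $0$ to $\Z^d\setminus\Lambda_n$ that avoids the sides of $Q$. Set $\omega_e=1$, and choose by a fixed rule a simple path from $0$ to $\Z^d\setminus\Lambda_n$ in $\hat\omega$. Let $u$ and $w$ be the first and last corners of $Q$ that it visits. They are distinct because the path uses a side of $Q$. Call the other two corners $v$ and $v'$. Neither is the origin, since $u=0$ if the origin is a corner of $Q$. We now make three changes.
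\begin{enumerate}
\item On each square $Q'\neq Q$ that shares a corner with $Q$, replace $\omega$ by $\hat\omega$ and set $\xi_{Q'}=0$. This does not change $\hat\omega$.
\item Close every edge that is incident to $v$ or $v'$ and is not a side of $Q$. By the first step, these edges are now closed in $\hat\omega$ as well.
\item Close the two sides of $Q$ incident to $u$, and open the other two.
\end{enumerate}
Outside $Q$ the configuration $\hat\omega$ has only decreased, and it still contains the parts of the chosen path before $u$ and after $w$. If $\xi_Q=1$ then all sides of $Q$ are open in $\hat\omega$, and $\mathcal E$ occurs.

Suppose instead that $\xi_Q=0$, and let $K$ be the cluster of $0$ in $\hat\omega$ with the sides of $Q$ removed. Then $K\subseteq\Lambda_n$. The set $K$ does not contain $w$, which is joined to $\Z^d\setminus\Lambda_n$ without using the sides of $Q$. It does not contain $v$ or $v'$, which have no open edges outside $Q$. The two open sides of $Q$ have their endpoints in $\{w,v,v'\}$, so they do not meet $K$, and $\mathcal E$ fails. Thus $\xi_Q$ is pivotal in the new configuration.

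The modification affects only the variables attached to $Q$ and to the squares that share a corner with $Q$. Their number is bounded in terms of $d$, so each new configuration has boundedly many preimages. The parameter $r$ is bounded away from $0$ and $1$, and the variables $\xi_{Q'}$ are changed only from $1$ to $0$, which does not decrease the probability when $s\leq1/2$. The probability of a configuration therefore falls by at most a constant factor. This proves \eqref{eq:piv}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Aiz82} M.~Aizenman. Geometric analysis of $\phi^4$ fields and Ising models, I and II. \emph{Comm. Math. Phys.} 86:1--48, 1982.

\bibitem{AB87} M.~Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108:489--526, 1987.

\bibitem{ACCN87} M.~Aizenman, J.~T. Chayes, L.~Chayes, and C.~M. Newman. The phase boundary in dilute and random Ising and Potts ferromagnets. \emph{J. Phys. A} 20:L313--L318, 1987.

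\bibitem{AF86} M.~Aizenman and R.~Fern\'andez. On the critical behavior of the magnetization in high-dimensional Ising models. \emph{J. Stat. Phys.} 44:393--454, 1986.

\bibitem{AG83} M.~Aizenman and R.~Graham. On the renormalized coupling constant and the susceptibility in $\phi^4_4$ field theory and the Ising model in four dimensions. \emph{Nuclear Phys. B} 225:261--288, 1983.

\bibitem{AG91} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63:817--835, 1991.

\bibitem{AN84} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36:107--143, 1984.

\bibitem{BBR14} P.~Balister, B.~Bollob\'as, and O.~Riordan. Essential enhancements revisited. arXiv:1402.0834, 2014.

\bibitem{BA91} D.~J. Barsky and M.~Aizenman. Percolation critical exponents under the triangle condition. \emph{Ann. Probab.} 19:1520--1536, 1991.

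\bibitem{BGC26} R.~Ben Al\`i Zinati, G.~Gori, and A.~Codello. The phase boundary of the random site Ising model. arXiv:2603.21303, 2026.

\bibitem{Ber77} T.~K. Bergstresser. Rigorous upper and lower bounds on the critical temperature in Ising models with random, quenched, broken-bond disorder. \emph{J. Phys. C} 10:3831, 1977.

\bibitem{BGK93} C.~E. Bezuidenhout, G.~R. Grimmett, and H.~Kesten. Strict inequality for critical values of Potts models and random-cluster processes. \emph{Comm. Math. Phys.} 158:1--16, 1993.

\bibitem{BN25} A.~Blanc-Renaudie and A.~Nachmias. Critical percolation on the discrete torus in high dimensions. arXiv:2512.19672, 2025.

\bibitem{CCFS89} J.~T. Chayes, L.~Chayes, D.~S. Fisher, and T.~Spencer. Correlation length bounds for disordered Ising ferromagnets. \emph{Comm. Math. Phys.} 120:501--523, 1989.

\bibitem{CCF85} J.~T. Chayes, L.~Chayes, and J.~Fr\"ohlich. The low-temperature behavior of disordered magnets. \emph{Comm. Math. Phys.} 100:399--437, 1985.

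\bibitem{CS00} L.~Chayes and R.~H. Schonmann. Mixed percolation as a bridge between site and bond percolation. \emph{Ann. Appl. Probab.} 10:1182--1196, 2000.

\bibitem{Con81} A.~Coniglio. Thermal phase transition of the dilute $s$-state Potts and $n$-vector models at the percolation threshold. \emph{Phys. Rev. Lett.} 46:250--253, 1981.

\bibitem{Dom78} E.~Domany. Criticality and crossover in the bond-diluted random Ising model. \emph{J. Phys. C} 11:L337, 1978.

\bibitem{FH17} R.~Fitzner and R.~van der Hofstad. Mean-field behavior for nearest-neighbor percolation in $d>10$. \emph{Electron. J. Probab.} 22, no.~43, 2017.

\bibitem{Geo81} H.-O. Georgii. Spontaneous magnetization of randomly dilute ferromagnets. \emph{J. Stat. Phys.} 25:369--396, 1981.

\bibitem{GHM01} H.-O. Georgii, O.~H\"aggstr\"om, and C.~Maes. The random geometry of equilibrium phases. In \emph{Phase Transitions and Critical Phenomena}, vol.~18, pages 1--142. Academic Press, 2001.

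\bibitem{GHS70} R.~B. Griffiths, C.~A. Hurst, and S.~Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. \emph{J. Math. Phys.} 11:790--795, 1970.

\bibitem{Gri06} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{Har08} T.~Hara. Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals. \emph{Ann. Probab.} 36:530--593, 2008.

\bibitem{HHS03} T.~Hara, R.~van der Hofstad, and G.~Slade. Critical two-point functions and the lace expansion for spread-out high-dimensional percolation and related models. \emph{Ann. Probab.} 31:349--408, 2003.

\bibitem{HS90} T.~Hara and G.~Slade. Mean-field critical behaviour for percolation in high dimensions. \emph{Comm. Math. Phys.} 128:333--391, 1990.

\bibitem{Har60} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56:13--20, 1960.

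\bibitem{HJ06} M.~Hellmund and W.~Janke. High-temperature series for the bond-diluted Ising model in 3, 4, and 5 dimensions. \emph{Phys. Rev. B} 74:144201, 2006.

\bibitem{Lie80} E.~H. Lieb. A refinement of Simon's correlation inequality. \emph{Comm. Math. Phys.} 77:127--135, 1980.

\bibitem{Lub77} T.~C. Lubensky. Scaling theory of phase transitions in diluted systems near the percolation threshold. \emph{Phys. Rev. B} 15:311, 1977.

\bibitem{Lyo89} R.~Lyons. The Ising model and percolation on trees and tree-like graphs. \emph{Comm. Math. Phys.} 125:337--353, 1989.

\bibitem{Pei26} Y.~R. Pei. Correlation comparisons and critical curves for disordered XY models. arXiv:2609.14201, 2026.

\bibitem{Sim80} B.~Simon. Correlation inequalities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.} 77:111--126, 1980.

\bibitem{SG77} M.~J. Stephen and G.~S. Grest. Phase transition in an Ising model near the percolation threshold. \emph{Phys. Rev. Lett.} 38:567--570, 1977.

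\end{thebibliography}

\end{document}
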